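# Dissociation from two embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barritault, Jahel and Joseph proved that the automorphism group of a countable ultrahomogeneous structure is dissociated if the structure weakly eliminates imaginaries and has strong cofinite amalgamation over countable sets. We give a self-contained half-page proof, using two self-embeddings that differ at a single point. The argument works under a weaker hypothesis that also covers the rational Urysohn space. We then give short direct proofs of their six consequences of dissociation, and strengthen property (T) to the existence of a two-element Kazhdan set.

## 1. Introduction

Let $\Omega$ be a countably infinite set and $G\le \mathrm{Sym}(\Omega)$ a closed subgroup. The letters $A,B,C,F$ denote finite subsets of $\Omega$. Write $G_A$ for the pointwise stabilizer of $A$ and $N_A$ for its setwise stabilizer.

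Unitary representations are strongly continuous. In a representation on $H$, let $p_A$ be the orthogonal projection onto the space $H_A$ of $G_A$-fixed vectors. The group is **dissociated** if, in every unitary representation,
$$p_Bp_A=p_{A\cap B}\qquad\text{for all }A,B.$$
For a probability measure-preserving (p.m.p.) action, this identity in $L^2$ says that the $G_A$-invariant and the $G_B$-invariant events are conditionally independent over the $G_{A\cap B}$-invariant events.

The group **weakly eliminates imaginaries** if every open subgroup contains some $G_C$ with finite index.

A relational structure $\mathbf M$ on $\Omega$ has **$\sigma$-SAP** if the following holds. Whenever $\mathbf B_1,\mathbf B_2$ embed in $\mathbf M$ and have a common cofinite substructure $\mathbf A$, there are embeddings $\mathbf B_i\to\mathbf M$ that agree on $\mathbf A$ and send $\mathbf B_1\setminus\mathbf A$ and $\mathbf B_2\setminus\mathbf A$ to disjoint sets.

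The main new result of Barritault, Jahel and Joseph [1] is the following criterion.

**Theorem A** ([1, §4.2]). *Let $\mathbf M$ be a countable ultrahomogeneous relational structure with $\sigma$-SAP. If $G=\mathrm{Aut}(\mathbf M)$ weakly eliminates imaginaries, then $G$ is dissociated.*

The theorem in the introduction of [1] collects the consequences of dissociation.

**Theorem B.** *Let $G$ be a dissociated closed permutation group.*

- **(a)** *Every unitary representation is a direct sum of irreducible ones. Every irreducible representation is induced from an irreducible representation of some $N_A$ that is trivial on $G_A$.*
- **(b)** *$G$ has property (T).*
- **(c)** *If every proper open subgroup of $G$ is coarsely bounded, then $G$ has the Howe–Moore property.*
- **(d)** *Every non-singular action on a standard probability space is a countable disjoint union of actions induced from p.m.p. actions of subgroups $N_A$. In particular, an ergodic one is a single such induced action.*
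- **(e)** *If $G$ is transitive, every process indexed by $\Omega$ whose law is $G$-invariant and ergodic is i.i.d.*
- **(f)** *If $G$ is transitive and $G\ne\mathrm{Sym}(\Omega)$, every ergodic Borel p.m.p. action is essentially free or essentially transitive.*

### Previous proofs

For oligomorphic groups, Theorem A is due to Jahel and Tsankov [5], who used Tsankov's classification of representations [4]. The only proof of the general statement that I know is the one in [1], which adapts a method of Tsankov [3]. It introduces the tail spaces
$$T_A=\bigcap_{S\supseteq A\text{ cofinite}}\ \overline{\bigcup_{F\subseteq S}H_F}$$
and has three stages.

1. Neumann's lemma and reverse martingale convergence show that $H_A$ and $H_B$ are orthogonal over $T_{A\cap B}$.
2. Vectors with open stabilizer are shown to be dense in $T_A$.
3. An amalgam, two sequences of automorphisms and the separately proved identity $\langle G_A,G_B\rangle=G_{A\cap B}$ give $T_A=H_A$.

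The rational Urysohn space fails $\sigma$-SAP. Its isometry group was shown to be dissociated in [2], by approximating it with oligomorphic groups.

In Theorem B, part (a) comes from [2], and (c) and (e) are proved in [1]. For (b) and (d), [1] refers to arguments in [4] and [3]. Part (f) is due to Jahel and Joseph [6], who use invariant random expansions and infinitary logic.

### What is new

The main contribution is the proof of Theorem A in §2. Like [1], it amalgamates $\mathbf M$ with itself. The new step is to apply a one-point amalgam directly to the vector $p_B\xi$, for $\xi\in H_A$. This removes the tail spaces, the martingale argument, the density argument, Neumann's lemma and the identity for $\langle G_A,G_B\rangle$. Nothing beyond elementary Hilbert space geometry is quoted. In §3 the same argument replaces the approximation method of [2].

Sections 4 and 5 prove Theorem B and are not needed for Theorem A. Parts (a), (c), (d) and (e) are streamlined forms of known arguments. In (b) we obtain a two-element Kazhdan set by the strategy of Evans and Tsankov [7]. This answers the question in [1, §2.2] of whether dissociated groups have strong property (T). In (f) we keep the fixed-point dichotomy of [6] and the distinction between atomic and diffuse types from [8], but use no logic.

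Two of the tools in §2 are familiar. Letting embeddings act on a representation is standard; compare [9]. Pairs of self-embeddings are used to detect points, for a different purpose, in [10].

## 2. Proof of Theorem A

Fix a unitary representation on $H$. Note that $gH_A=H_{gA}$. We start with three observations.

**(i) $p_B\xi$ lies in the closed convex hull of $G_B\xi$.** This is the Alaoglu–Birkhoff argument. The unique vector $\zeta$ of least norm in the hull is $G_B$-fixed, and $p_B$ is constant on the hull. So $\zeta=p_B\zeta=p_B\xi$.

**(ii) Self-embeddings of $\mathbf M$ act by linear isometries on $H^\infty=\bigcup_F H_F$.** For a self-embedding $e$ and $\zeta\in H_F$, put $e\zeta=g\zeta$, where $g\in G$ agrees with $e$ on $F$. Such a $g$ exists by ultrahomogeneity. The value does not depend on $g$ and does not change when $F$ is enlarged. By construction, $e\zeta$ depends only on $e|_F$.

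**(iii) For each $c\in\Omega$, there are two self-embeddings that differ exactly at $c$.** Apply $\sigma$-SAP to two copies of $\mathbf M$ over $\mathbf M\setminus\{c\}$.

Now let $\xi\in H_A$ and $\eta=p_B\xi$. The stabilizer $V$ of $\eta$ contains $G_B$, so it is open and contains some $G_F$ with finite index. The set $C=V\cdot F$ is then finite and $V$-invariant, and $\eta\in H_C$.

We claim that $C\subseteq A\cap B$. Suppose that $c\in C\setminus(A\cap B)$, and take self-embeddings $e,f$ that differ exactly at $c$. Then $e\eta=f\eta$:

- If $c\notin B$, this holds because $\eta\in H_B$ and $e,f$ agree on $B$.
- If $c\in B\setminus A$, then $c\notin gA$ for every $g\in G_B$. So $e$ and $f$ agree on each vector $g\xi\in H_{gA}$. By (i) and (ii), they agree on $\eta$.

Choose $g,h\in G$ that agree on $C$ with $e,f$ respectively. Then $g\eta=h\eta$, so $h^{-1}g\in V$, and hence $e(C)=f(C)$. This is impossible for two injections that differ at exactly one point of $C$. The claim follows.

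Thus $\eta\in H_{A\cap B}$. Since $\xi\in H_A$ was arbitrary,
$$p_Bp_A=p_{A\cap B}\,p_Bp_A=p_{A\cap B}.\qquad\blacksquare$$

## 3. A weaker hypothesis

The embeddings need not be defined everywhere. For $S\subseteq\Omega$, call a map $S\to\Omega$ a *$G$-map* if it agrees with an element of $G$ on each finite subset of $S$.

**Theorem A′.** *Let $G$ be a closed permutation group that weakly eliminates imaginaries. Suppose that, for every finite $F$ and every $c\notin F$, two $G$-maps on $S=G_cF\cup\{c\}$ differ exactly at $c$. Then $G$ is dissociated.*

*Proof.* Repeat §2, taking $e,f$ to be $G$-maps on
$$S=G_c\big((A\cup B\cup C)\setminus\{c\}\big)\cup\{c\}.$$
As in (ii), they act isometrically on $\bigcup_{F\subseteq S}H_F$. The set $S$ contains $B$ and $C$. When $c\in B\setminus A$, it also contains $gA$ for every $g\in G_B\le G_c$. These are the only sets on which $e$ and $f$ were used. ∎

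**Example.** The isometry group $G$ of the rational Urysohn space weakly eliminates imaginaries (see [2]). Given $c\notin F$, put $r=d(c,F)$, or $r=1$ if $F$ is empty. Every point of $G_cF$ is at distance at least $r$ from $c$. We therefore get a rational metric space by adjoining to $S$ a point $c'$ with
$$d(c,c')=r,\qquad d(c',x)=d(c,x)\quad(x\in G_cF).$$
Embed this countable space in the rational Urysohn space. Sending $c$ to the image of $c$ or to the image of $c'$ gives the two required $G$-maps. So $G$ is dissociated.

## 4. Proof of Theorem B, parts (a)–(e)

From now on $G$ is dissociated, so $H_A\cap H_B=H_{A\cap B}$ in every representation. Observation (i) holds for any $G$, and together with strong continuity it shows that $H^\infty$ is dense in $H$.

The theorem is clear for the trivial group. Deleting the $G$-fixed points of $\Omega$ changes neither the topological group $G$ nor its families of subgroups $G_A$ and $N_A$. So we assume that $G$ has no fixed points.

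Then $G$ has **no algebraicity**: the orbit $G_Ab$ is infinite whenever $b\notin A$. Indeed, suppose that $B=G_Ab$ is finite, and work in $\ell^2(\Omega)$. We have $1_B\in H_A\cap H_B=H_\emptyset$, so $B$ is $G$-invariant. Hence $\delta_b\in H_{B\setminus\{b\}}\cap H_{\{b\}}=H_\emptyset$, which makes $b$ a fixed point.

### (a) Classification

Let $K_A$ be the space of vectors in $H_A$ that are orthogonal to $H_B$ for all $B\subsetneq A$. If $A\not\subseteq B$ and $\xi\in K_A$, then $p_B\xi=p_{A\cap B}\xi=0$. Thus
$$K_A\perp H_B\qquad\text{whenever }A\not\subseteq B.\tag{1}$$
In particular, the spaces $K_A$ are pairwise orthogonal. Induction on $|A|$ gives $H_A=\bigoplus_{B\subseteq A}K_B$, so by density
$$H=\bigoplus_A K_A,\qquad gK_A=K_{gA}.\tag{2}$$

Choose one $A$ in each $G$-orbit of finite sets, and split $K_A$ into irreducible representations $W$ of the finite group $N_A/G_A$. By (2), $H$ is the direct sum of the spaces
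$$L=\bigoplus_{g\in G/N_A}gW\cong\mathrm{Ind}_{N_A}^G W.$$
By (1), $L\cap H_A=W$. An operator on $L$ that commutes with $G$ therefore preserves $W$. By Schur's lemma it is scalar on $W$, and hence on $L$. So $L$ is irreducible. ∎

### (b) Property (T)

We first construct $s,t\in G$ that generate a free group acting freely on $\Omega$. This is a routine back-and-forth. At each stage, $s$ and $t$ are finite restrictions of elements of $G$, and we draw an edge from $a$ to $s(a)$, and from $a$ to $t(a)$, whenever that value is defined.

Run through all pairs $(u,a)$ with $u\in\{s,s^{-1},t,t^{-1}\}$ and $a\in\Omega$. If $u(a)$ is undefined, let $F$ be the current domain of $u$ and let $g\in G$ extend $u$. Any point of the infinite set $gG_Fa$ can serve as $u(a)$. Choose one that differs from $a$ and lies on no earlier edge. The graph remains a forest.

The limiting permutations $s,t$ belong to $G$, since $G$ is closed. No nonempty reduced word in them fixes a point, since the graph has no cycles. So $\Gamma=\langle s,t\rangle$ is free of rank two and acts freely on $\Omega$. It also acts freely on nonempty finite subsets, because an element preserving such a set has a positive power that fixes a point.

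If $H_\emptyset=0$, then (2) shows that $H$ restricts to a multiple of the regular representation of $\Gamma$. By Kesten's theorem [11], $s+s^{-1}+t+t^{-1}$ has norm $2\sqrt3$ in the regular representation. Every unit vector $\xi\in H$ therefore satisfies
$$\|s\xi-\xi\|^2+\|t\xi-\xi\|^2\ge4-2\sqrt3>\tfrac12.$$
Hence $(\{s,t\},\tfrac12)$ is a Kazhdan pair. ∎

### (c) The Howe–Moore property

Suppose that $H_\emptyset=0$. We must show that $\{g:|\langle g\xi,\eta\rangle|\ge\varepsilon\}$ is coarsely bounded for all $\xi,\eta\in H$ and $\varepsilon>0$. By density we may assume that $\xi\in H_A$ and $\eta\in H_B$.

Dissociation gives $\langle g\xi,\eta\rangle=0$ unless $gA\cap B\ne\emptyset$. The set of $g$ with $gA\cap B\ne\emptyset$ is a finite union of left cosets of the proper open subgroups $G_a$, $a\in A$. It is therefore coarsely bounded. ∎

### (d) Non-singular actions

Let $G$ act non-singularly on $(X,\nu)$, and work modulo null sets. The Koopman representation on $H=L^2(X,\nu)$ is
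$$g\varphi=(dg_*\nu/d\nu)^{1/2}\,\varphi\circ g^{-1}.$$
Each $H_A$ is closed under absolute values. Put $\varphi_A=\sum_n2^{-n}|\psi_n|\in H_A$, where $(\psi_n)$ is dense in the unit ball of $H_A$. Then $X_A=\{\varphi_A>0\}$ is the smallest set outside which all elements of $H_A$ vanish. So $gX_A=X_{gA}$, and the sets $X_A$ cover $X$ by density.

The sets
$$Y_A=X_A\setminus\bigcup_{B\subsetneq A}X_B$$
also cover $X$, and $gY_A=Y_{gA}$. The nonnegative function $u_A=1_{Y_A}\varphi_A$ belongs to $K_A$. These functions are pairwise orthogonal, so the sets $Y_A$ partition $X$.

The function $v_A=\sum_{g\in N_A/G_A}gu_A$ is $N_A$-fixed and positive exactly on $Y_A$. Thus $v_A^2\nu$ is a finite $N_A$-invariant measure equivalent to $\nu|_{Y_A}$. When $Y_A$ is not null, the action on $\bigsqcup_{g\in G/N_A}gY_A$ is therefore induced from a p.m.p. action of $N_A$. Taking one $A$ from each orbit proves (d). ∎

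**Remark.** The introduction of [1] adds that every non-singular action is a disjoint union of ergodic ones, while the precise statement in [1, §3.1] is (d). The union cannot always be countable, as the trivial action on $[0,1]$ shows.

Read as an ergodic decomposition, the assertion follows from (d). It suffices to decompose a p.m.p. action of $N_A$ on a space $(Y,m)$ and then induce. Realize a countable dense subgroup $\Lambda\le N_A$ by Borel maps. By density of $H^\infty$, after removing a $\Lambda$-invariant null set, there is a countable algebra of Borel sets that separates points and whose members have open stabilizers in $\Lambda$. This algebra is dense in the measure algebra of each $\Lambda$-ergodic component $m_z$ of $m$. So each homomorphism $\Lambda\to\mathrm{Aut}(Y,m_z)$ is continuous and extends to $N_A$.

### (e) Invariant processes

In an ergodic p.m.p. action, $p_\emptyset$ is the expectation. If $A\cap B=\emptyset$, $1_Y\in H_A$ and $1_Z\in H_B$, then
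$$\mu(Y\cap Z)=\langle p_Bp_A1_Y,1_Z\rangle=\mu(Y)\mu(Z).$$
By induction we obtain:

**(I)** *If $A_1,\dots,A_n$ are pairwise disjoint, then events invariant under $G_{A_1},\dots,G_{A_n}$ respectively are independent.*

The coordinate of a process at $a$ is $G_a$-invariant, so the coordinates are independent. By transitivity they have the same law. ∎

## 5. Proof of Theorem B, part (f)

We use two classical results.

- **Neumann's lemma** [12]. If a group acts with all orbits infinite, then any finite set can be moved off any other finite set.
- **Becker–Kechris** [13, Theorem 5.2.1]. A Borel action of a Polish group on a standard Borel space is continuous for some Polish topology with the same Borel sets.

Assume that $G$ is transitive and $G\ne\mathrm{Sym}(\Omega)$. Say that a finite set $C\subseteq\Omega\setminus\{a,b\}$ *separates* $a$ and $b$ if $b\notin G_Ca$.

**Lemma.** *Any two distinct points are separated by infinitely many pairwise disjoint sets of the same size.*

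*Proof.* If $C$ separates $a$ and $b$, so does $kC$ for every $k\in G_a\cap G_b$. By no algebraicity and Neumann's lemma, such a translate can avoid any given finite set. So it suffices to find one separating set.

Write $a\sim b$ if there is none. This is a $G$-invariant equivalence relation. For transitivity, a set separating $a$ and $c$ can be chosen to avoid $b$, and it then separates $b$ from $a$ or from $c$.

Suppose that a class $E$ contains two distinct points $a,b$. In $\ell^2(\Omega/{\sim})$ we have $\delta_E\in H_{\{a\}}\cap H_{\{b\}}=H_\emptyset$, so $E=\Omega$. Then every $G_C$ is transitive on $\Omega\setminus C$. This makes $G$ dense in $\mathrm{Sym}(\Omega)$, contradicting that it is closed and proper. ∎

Now take an ergodic Borel p.m.p. action on $(X,\mu)$, and make it continuous. Let $\mathcal I_A$ be the $\sigma$-algebra of Borel sets that are *exactly* $G_A$-invariant. A set $Q\in\mathcal I_B$ has only countably many translates, so $G_AQ\in\mathcal I_A$ for every $A$.

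### Case 1: $\mu$ is purely atomic on every $\mathcal I_A$

We show that the action is essentially transitive.

Choose a countable $G$-invariant algebra $\mathcal B\subseteq\bigcup_A\mathcal I_A$ that contains a representative of every atom of every $\mathcal I_A$, and all sets $G_AU$ with $U$ in a countable basis of $X$. By continuity of the action, $\mathcal B$ separates points. An *$A$-atom* will mean a member of $\mathcal B\cap\mathcal I_A$ that is an atom of $(\mathcal I_A,\mu)$.

Let $X_0$ be the set of points $x$ such that:

1. no null member of $\mathcal B$ contains $x$;
2. for every $A$, some $A$-atom contains $x$;
3. if an $A$-atom $P$ contains $x$, and $Q\in\mathcal B$ satisfies $\mu(P\cap Q)>0$, then $x\in G_AQ$.

The set $X_0$ is $G$-invariant. It is conull, because there are countably many conditions and in condition 3 the set $P\setminus G_AQ$ is null.

Fix $x,y\in X_0$. Call $(g,A)$ a *match from $x$ to $y$* if $x$ and $g^{-1}y$ lie in a common $A$-atom. This depends only on $g|_A$, and it holds exactly when $(g^{-1},gA)$ is a match from $y$ to $x$. By ergodicity, $(1,\emptyset)$ is a match. For any match $(g,A)$, conditions 1 and 3 give
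$$x\in Q\in\mathcal B\quad\Longrightarrow\quad g^{-1}y\in G_AQ.\tag{3}$$

A match $(g,A)$ extends to any $B\supseteq A$. Indeed, let $Q$ be a $B$-atom containing $x$. By (3), $g^{-1}y\in kQ$ for some $k\in G_A$. Then $(gk,B)$ is a match, and $gk$ agrees with $g$ on $A$.

Extend back and forth. Since $G$ is closed, we obtain $g\in G$ and finite sets $A_n\uparrow\Omega$ such that every $(g,A_n)$ is a match. Each $Q\in\mathcal B$ is $G_{A_n}$-invariant for large $n$. By (3), every member of $\mathcal B$ that contains $x$ also contains $g^{-1}y$. Hence $y=gx$, and $X_0$ is a single orbit.

### Case 2: $\mu$ is not purely atomic on some $\mathcal I_A$

We show that the stabilizer $S_x$ is almost surely trivial. The sets $\{x:b\in S_xa\}$ are analytic, so all events below are measurable.

*With positive probability, $S_x$ has a finite orbit on $\Omega$.* Choose $Z\in\mathcal I_A$ of positive measure on which $(\mathcal I_A,\mu)$ is atomless. There is an $\mathcal I_A$-measurable function $\tau:X\to[0,1]$ with $\mu(Z\cap\{\tau=r\})=0$ for every $r$.

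If $gA\cap A=\emptyset$, then (I) shows that the $G_{g^{-1}A}$-invariant function $\tau\circ g$ is independent of $(1_Z,\tau)$. So $\tau(gx)\ne\tau(x)$ for almost every $x\in Z$. There are only countably many distinct functions $\tau\circ g$. Hence, for almost every $x\in Z$, no element of $S_x$ moves $A$ off itself. By Neumann's lemma, $S_x$ then has a finite orbit.

*Almost surely, every finite orbit of $S_x$ is a single point.* Fix $a$ and $n$, and put
$$E_b=\{x:\ b\in S_xa,\ |S_xa|\le n\}.$$
Then $\sum_b\mu(E_b)\le n$, and $b\mapsto\mu(E_b)$ is constant on $G_a$-orbits. These orbits are infinite for $b\ne a$, so $\mu(E_b)=0$ for all such $b$.

*Conclusion.* By the last two steps and transitivity, the events $D_c=\{x:S_x\le G_c\}$ have a common positive probability. They are independent by (I).

Given $a\ne b$, take separating sets $C_1,C_2,\dots$ from the Lemma. The events $\bigcap_{c\in C_i}D_c$ are independent and have the same positive probability, so almost surely one of them occurs. Then $S_x\le G_{C_i}$, and no element of $S_x$ sends $a$ to $b$. There are countably many pairs $(a,b)$, so $S_x$ is almost surely trivial. ∎
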